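# Single-vehicle data of highway traffic – jam propagation from one detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross-covariance of flow and density is a standard local criterion for the state of congested traffic, but it does not determine whether jams propagate. We replace it by a criterion which provably does. The rates at which dips of the flow emerge, dissolve, merge and split are expressed exactly through the passage times and speeds at one double-loop detector, without any model of driving. In stationary, homogeneous traffic the same record gives the mean range of the jam fronts, their mean velocity, and a sharp lower bound on the probability that a front survives a given distance. One local statistic vanishes if and only if all fronts travel indefinitely with a common mean velocity. We also show that the distribution of the range cannot in general be recovered from one detector, and that permanent stop-and-go waves can have zero cross-covariance.

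## I. Introduction

The identification of traffic states from measurements has been debated for about three decades. It is common to distinguish free flow, synchronized flow and stop-and-go traffic [1,2]. The two congested states are defined by their behavior in space and time: the downstream front of a wide moving jam keeps its mean velocity along the road, and synchronized flow lacks this property [2]. A detector, however, observes a single cross-section.

Neubert, Santen, Schadschneider and Schreckenberg [3] proposed a local criterion, the normalized cross-covariance $cc_{\rho,J}(0)$ of one-minute density and flow. In their data it is close to one in free flow and stop-and-go traffic, and close to zero in synchronized traffic (see also [4]). Later work showed that varying time gaps account for much of the scatter behind a small cross-covariance, and that moving jams show scatter too [5,6]. Kerner, Klenov and Hiller [7] introduced a second local criterion, an interruption of the flow, and supported it by data and simulations. A recent method fits a separate fundamental diagram to each phase [8]. To our knowledge, no local criterion has been proved equivalent to a propagation property.

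Propagation itself has been studied with more extensive information. Lifetimes of jams were obtained from simulations [9], and velocities and growth rates of oscillations from three or more cross-sections [10]. Ji et al. [11] identified the generation, dissipation, merging and splitting of waves from camera trajectories covering 6.75 km.

The present work has two aims. The first is to show that the rates of all four processes are *exact functions of the record of one detector*. The second is to derive from them a *necessary and sufficient* local criterion for lasting propagation, with quantitative bounds when propagation is imperfect. The results hold for any mixture of drivers and any number of lanes, and they allow overtaking and standing vehicles. They are analytical, and no measurements or simulations are reported.

Several ideas come from other fields. Level crossings are counted as in the work of Rice [12]. The motion of contours and the pairwise creation of points on a moving random surface were studied by Longuet-Higgins [13] (see also [14]). Counting objects by their ends in a thin slice is a method of stereology [15], and obtaining a mean life from a turnover rate is Little's argument [16]. These ideas apply to a single detector because vehicle conservation supplies the spatial derivative which they require.

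Section II specifies the data, and Section III gives the event rates. Section IV treats the range and velocity of the fronts and states the criterion. It is compared with the cross-covariance in Section V. The proofs are in the appendices.

## II. Remarks on the detector data

A detector consists of two loops at $x=0$ and $x=\Delta$, typically $\Delta=2$ m. Traffic moves towards larger $x$. For vehicle $n$ the detector records the time $t_n$ at the first loop and the speed $v_n$, defined as $\Delta$ divided by the time needed to reach the second loop. We require this record for every vehicle, including those which stop between the loops. All lanes are taken together, and the road section has no ramps.

We describe the whole road at the resolution of the detector. It is divided into cells of length $\Delta$, and the passage time $t_n(x)$ is interpolated linearly within each cell. This displaces no vehicle by more than $\Delta$. In the detector cell, $t_n(x)=t_n+x/v_n$. Only finitely many trajectories meet any bounded region of space and time.

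Flow and density are defined by

$$
J(x,t)=\sum_n K\big(t-t_n(x)\big),\qquad
\rho(x,t)=\sum_n \frac{K\big(t-t_n(x)\big)}{v_n(x)},
\tag{1}
$$

where $v_n(x)$ is the speed in the cell containing $x$. The kernel is $K=B*B*B$, with $B$ the uniform density on $[-w/2,w/2]$. It represents a moving average, for instance over $w=1$ min, applied three times. A dot denotes a time derivative. Differentiation of (1) gives, inside every cell,

$$
\partial_xJ=-\dot\rho .
\tag{2}
$$

The density in [3] is the flow divided by the arithmetic mean speed, which is strongly biased in stop-and-go traffic [3,10]. Equation (1) uses the familiar harmonic mean, for which (2) is exact even when vehicles stop.

Finally, we choose a window $W=(u_1,u_2)$ of flow values with $u_1>0$. A natural choice lies between the flow inside jams and the flow between them. We assume that there is no open region of the $(x,t)$ plane in which $J\in W$ and $\dot J\equiv0$. This excludes only exact arithmetic coincidences among the passage times. An interrupted flow, $J=0$, is allowed.

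## III. Analysis of the single-vehicle record

### A. Fronts and events

Fix a level $u\in W$. At a given position, a *dip* is a time interval with $J<u$, and its end points are *crossings*. As the position changes, each crossing traces a curve $t(x)$, which we call a *front*. By (2), its inverse velocity, or slowness, is

$$
\sigma=\frac{dt}{dx}=\frac{\dot\rho}{\dot J}.
\tag{3}
$$

This is the classical relation between wave velocities and slopes in the flow-density plane [17].

We follow the fronts upstream. Two fronts are created when a dip emerges or splits. Two are annihilated when a dip dissolves or two dips merge. These four kinds of *events* are the only ones, apart from a set of levels of measure zero (Appendix A).

### B. Event rates

Counting events at a fixed level would be useless in practice. If fronts run for 2 km, only one in a thousand ends between the loops. The situation changes when the count is averaged over the level.

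Consider a *turning point* of the flow, that is, a local minimum or maximum in time. By (2), its value changes in the upstream direction at the rate $\dot\rho$. It causes an event at every level which it passes, as listed in Table I. Every turning point in the window therefore contributes to the averaged count.

| Turning point of $J$ | $\dot\rho<0$ | $\dot\rho>0$ |
|---|---|---|
| minimum | a dip emerges | a dip dissolves |
| maximum | two dips merge | a dip splits |

*Table I. Events associated with a turning point, read in the upstream direction.*

For an observation period $[0,T]$, let $C^{-1}=(u_2-u_1)T\Delta$, and let $\mathbf 1_W$ indicate that $J\in W$. We define

$$
\nu=C\int_0^\Delta\! dx\int_0^T\! dt\;\mathbf 1_W\,|\dot J| ,
\tag{4}
$$

$$
r=C\int_0^\Delta\! dx\sum_{\text{turning points in }[0,T]}\mathbf 1_W\,|\dot\rho| ,
\tag{5}
$$

$$
s=\frac C\nu\int_0^\Delta\! dx\int_0^T\! dt\;\mathbf 1_W\,\operatorname{sgn}(\dot J)\,\dot\rho .
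\tag{6}
$$

All three are computed from the pairs $(t_n,v_n)$ through (1).

**Result 1.** *For arbitrary trajectories, the following holds in the detector cell after a uniform average over $u\in W$.*

*(a) The number of events per unit length and unit time is $r$. The rate of each of the four kinds is the part of (5) assigned to it by Table I.*

*(b) The distance covered by fronts per unit length and unit time is $\nu$. If $\nu>0$, the mean slowness over this distance is $s$.*

The proof is given in Appendix A. It involves no statistical assumption, so the result also holds next to a bottleneck or during a transition between states.

Equation (5) has a simple meaning in the flow-density plane. If the data move back and forth on a differentiable curve $\rho=R(J)$ of any shape, density and flow turn together and $r=0$. If the data form loops, the density is still changing when the flow turns, and $r>0$. A connection between hysteresis loops and the development of oscillations has been observed in trajectory data [18]. Result 1 converts the loops seen at a fixed detector into numbers of events per kilometer and hour.

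## IV. Propagation along the road

Statements about distant positions need an assumption which links them to the detector. From now on we assume the following.

1. The traffic is stationary and ergodic in time.
2. It is homogeneous: its probability law is invariant under a shift by one cell.
3. The ensemble values satisfy $0<\nu<\infty$, $r<\infty$ and $\langle\mathbf 1_W|\dot\rho|\rangle<\infty$.

Individual realizations may contain jams of any size and shape. By the ergodic theorem, (4)–(6) converge almost surely as $T\to\infty$, and we use the same symbols for the limits. Under these assumptions creations and annihilations each have rate $r/2$ (Appendix B). Since Result 1 measures them separately, the record provides a check on homogeneity.

### A. Range and velocity of the fronts

The central quantity is the length

$$
\Lambda=\nu/r .
\tag{7}
$$

In a section of length $X$, the fronts cover a distance $\nu X$ per unit time. Their number per unit time is $\nu+rX$, because $\nu$ fronts enter the section and each creation adds two. The ratio tends to $\Lambda$ for large $X$. Hence *$\Lambda$ is the mean range of a front*.

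To describe individual fronts, choose a level in $W$, a position $x$ in the detector cell and a crossing at that level and position, all crossings having equal weight. We write $P^*$ and $E^*$ for the corresponding probability and mean. Let $\Theta_L=t(x)-t(x-L)$ along the chosen front.

Let $t^{(0)}<\dots<t^{(k-1)}$ be the times of the chosen crossing and of the next $k-1$ crossings, and let $\sigma^{(j)}$ be their slownesses. Put

$$
A_k=\frac1k\sum_{j=0}^{k-1}\big(t^{(j)}-t^{(0)}\big),\qquad
\bar\sigma_k=\frac1k\sum_{j=0}^{k-1}\sigma^{(j)},
$$

$$
a_k=E^*\big|A_k-\alpha_k(u)\big|,\qquad
D_k=\inf_b E^*\big|\bar\sigma_k-s-b(u,x)\big| .
\tag{8}
$$

Here $\alpha_k(u)$ is the mean of $A_k$ at level $u$. The infimum is over functions $b$ whose integral across the cell vanishes at each level. It removes any systematic variation between the two loops, and $b=0$ gives an upper bound. Both $a_k$ and $D_k$ are determined by the detector record.

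**Result 2.** *For every distance $L$ which is a multiple of $\Delta$,*

$$
P^*(\text{the front ends within }L)\le \frac L\Lambda .
\tag{9}
$$

*Moreover, for every $k\ge1$ and $\eta>0$,*

$$
P^*\big(\text{the front ends within }L,\ \text{or }|\Theta_L-sL|>\eta\big)
\le\frac{kL}{\Lambda}+\frac{2a_k+LD_k}{\eta}.
\tag{10}
$$

Thus one detector bounds both the probability that a front reaches a distant point and the error in its predicted passage time. The proof in Appendix B uses the fact that fronts cannot cross. A single front therefore cannot drift away from the average motion of its neighbors, and that average is visible at the detector.

For example, suppose that $r=0$ and that the record shows ordinary fluctuations, $a_k=O(k^{1/2})$ and $D_k=O(k^{-1/2})$. Taking $k$ proportional to $L$ in (10) shows that the timing error is at most of order $\sqrt L$.

### B. A necessary and sufficient criterion

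**Result 3.** *The following statements are equivalent.*

*(i) The detector gives $r=0$, that is, $\Lambda=\infty$.*

*(ii) For almost every level in $W$, with probability one, no front ever begins or ends.*

*(iii) For almost every level in $W$, with probability one, every front extends along the whole road and satisfies $\Theta_L/L\to s$.*

For $s<0$, statement (iii) says that every jam persists and travels upstream with the same mean velocity $1/s$. This is the propagation property of wide moving jams [2], restricted to a homogeneous road and required of all fronts in the window. The common velocity follows from $r=0$ and need not be tested separately.

The pair $(s,\Lambda)$ can therefore take the place of the cross-covariance. The sign of $s$ gives the mean direction of propagation. For $s<0$, Result 2 guarantees lasting stop-and-go waves over distances small compared with $\Lambda$. A short $\Lambda$ in congested traffic means that fronts are continually created and destroyed. We propose this as the quantitative counterpart of the irregular state called synchronized in [3]. Since $\Lambda$ depends on $w$ and $W$, both should be quoted with it.

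The flow-interruption criterion [7] fits into this picture. If every dip which enters the window falls monotonically through it to an interruption and recovers in the same way, then (5) has no terms and Result 3 applies. The interruption itself is not needed, however.

### C. Limits of a single detector

One may ask whether a more elaborate analysis of the record could improve (9), or give the whole distribution of the range. In general it cannot.

**Result 4.** *For every $\varepsilon\in(0,1)$ there are a window and two traffic streams, satisfying assumptions 1–3, whose complete records $\{(t_n,v_n)\}$ have the same probability law and a finite $\Lambda$. In the first stream, (9) is an equality for all $L\le(1-\varepsilon)\Lambda$. In the second, a front passing the detector survives the distance $\Lambda/\varepsilon$ with probability at least $1-\varepsilon$.*

The construction is given in Appendix C. For these records no statistic can guarantee more than (9). The second stream also shows that a short mean range does not exclude long-lived jams among many short-lived ones.

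## V. Comparison with the cross-covariance

### A. Gaussian signals

The success of the cross-covariance can be understood in a Gaussian approximation, which is used only in this subsection. Suppose that $J$ and $\rho$ are smooth, jointly Gaussian signals whose statistics do not depend on $x$ or $t$, and let the window cover all levels. Let $\gamma$ be the correlation coefficient of $\dot\rho$ and $\dot J$.

Write $\dot\rho=\beta\dot J+\xi$, with $\xi$ independent of $\dot J$. Then (6) gives $s=\beta$. Stationarity gives $\langle\dot J\ddot J\rangle=0$, and together with (2),

$$
\langle\dot\rho\ddot J\rangle=-\langle\ddot\rho\dot J\rangle=\tfrac12\partial_x\langle\dot J^2\rangle=0 .
$$

Hence $\xi$ is also independent of $\ddot J$. By Rice's formula [12,14], the sum of $|\dot\rho|$ over turning points is $\langle|\xi|\rangle/T_e$ per unit time, where $T_e$ is the mean time between turning points. It follows that

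$$
\Lambda s=T_e\,\frac{\beta\langle|\dot J|\rangle}{\langle|\xi|\rangle}
=T_e\,\frac{\gamma}{\sqrt{1-\gamma^2}} .
\tag{11}
$$

The left side is the mean signed time between the two ends of a front. If the auto- and cross-covariance functions are proportional to each other, then $\gamma=cc_{\rho,J}(0)$. For such signals the cross-covariance thus measures the net lifetime of the fronts in units of $T_e$.

### B. Permanent waves with zero cross-covariance

Stop-and-go signals are far from Gaussian, and the connection can then fail completely.

**Result 5.** *There is a single-lane stream satisfying assumptions 1–3 for which $cc_{\rho,J}(0)=0$, when computed as in [3] from one-minute counts and arithmetic mean speeds. No vehicle stops, and no time-headway exceeds 7.5 s. Nevertheless every jam travels upstream forever with the same mean velocity, and the detector gives $r=0$ and $s<0$.*

The example, given in Appendix D, is Newell's car-following model [19] with slowly varying time gaps. The jams contribute a negative covariance, the varying gaps contribute a positive one, and the two cancel. The role of the gaps is the one identified in [5]. The cross-covariance assigns this stream to synchronized traffic, and there is no standstill to interrupt the flow. Equations (5) and (6) detect its waves and give their velocity.

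## VI. Summary and conclusion

The single-vehicle record of one double loop determines the local rates at which dips of the flow emerge, dissolve, merge and split. Each rate is a sum of density slopes at turning points of the flow. This identity holds for arbitrary traffic.

In stationary, homogeneous traffic the record also determines the mean range and the mean velocity of the fronts, and it bounds the survival and timing of individual fronts. The empirical criterion of [3] is thereby replaced by one which is equivalent to lasting propagation. The survival bound is sharp.

The results have several limitations. Fronts are defined through the smoothed total flow, so a gap carried along with the traffic also counts as a dip, although its slowness is positive. Results 2 and 3 assume homogeneity and do not test whether a jam passes through a bottleneck, which is part of the definition in [2]. The sampling error of a finite record has not been bounded. Typical values of $\Lambda$ on real highways remain to be measured. Trajectory data such as those of [11] would allow a direct comparison between the value from one virtual detector and the observed ranges.

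## Appendix A: Proof of Result 1

In a closed cell and a bounded time interval, $J$ is continuously differentiable and consists of finitely many polynomial pieces. We use the $C^1$ cell decomposition theorem [20, Chap. 7]. Given finitely many semialgebraic subsets of the plane, it provides finitely many cut points on the $x$-axis with the following property. Over each remaining interval there are finitely many disjoint $C^1$ semialgebraic graphs $t=g(x)$, and each given set is a union of some of these graphs and of bands between them.

Apply this in a slightly enlarged time interval to the sets defined by the signs of $\dot J$ and $\dot\rho$, by $J\in W$, and by $0\le t\le T$. By the assumption in Section II, the points with $J\in W$ and $\dot J=0$ fill no band. They therefore form graphs, and $\dot J$ has a fixed nonzero sign on each adjacent band. Each such graph consists entirely of minima, of maxima, or of points where $J$ remains strictly monotone in time.

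Along a graph, put $\mu(x)=J(x,g(x))$. Since $\dot J=0$ there, (2) gives

$$
\mu'(x)=-\dot\rho\big(x,g(x)\big).
\tag{A1}
$$

So $\mu$ is constant or strictly monotone. Discard the constant values of $\mu$, and the critical values of $J(x,\cdot)$ at cut points and cell borders. These are finitely many levels.

Let $u$ be any other level, and consider a point with $J=u$.

- If it is not a turning point, $J$ is strictly monotone in time nearby. Exactly one front then passes through the point, continuously.
- If it is a minimum, there are two nearby crossings on the side where $\mu<u$, and none on the other side. The two crossings meet at the point.
- If it is a maximum, the same holds with $\mu>u$.

Together with the sign in (A1), this gives Table I and shows that there are no other events.

On one graph, the number of events integrated over the level is

$$
\int_W du\;\#\{x:\mu(x)=u\}=\int|\mu'|\,dx=\int|\dot\rho|\,dx .
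$$

Summing over the graphs of each kind proves (a).

At fixed $x$, substitute $u=J(x,t)$ on each monotone piece of the signal. For any quantity $f$ attached to a crossing, this gives

$$
\int_W du\sum_{\text{crossings}}f=\int dt\;\mathbf 1_W\,|\dot J|\,f .
\tag{A2}
$$

Taking $f=1$ and $f=\sigma$ and integrating over $x$ proves (b). The fronts are continuous and locally semialgebraic, hence piecewise monotone and $C^1$. Their time displacement therefore equals $\int\sigma\,dx$.

## Appendix B: Proofs of Results 2 and 3

Each realization has only countably many discarded levels. By Fubini's theorem, almost every level is almost surely not among them.

**Transport along fronts.** We use the standard counting principle for jointly stationary point processes on the time axis [21]. If points send nonnegative weights to other points by a rule which commutes with time shifts, the mean weight sent per unit time equals the mean weight received. Indeed, the mean weight sent from $[i,i+1)$ to $[j,j+1)$ depends only on $j-i$, so its sums over $i$ and over $j$ agree.

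Let $f\ge0$ depend on a crossing and the surrounding traffic, and let it be invariant under shifts in time and by whole cells. At fixed $u$ and $x$, following a front to $x-y$ is a one-to-one map wherever it is defined. As $x$ runs through a cell, $x-y$ runs through one period of the homogeneous law. The counting principle therefore gives, for either sign of $y$,

$$
E^*\big[f\text{ at }x-y;\ \text{the front reaches }x-y\big]\le E^*[f].
\tag{B1}
$$

Passing to the next crossing in time is a bijection, so it preserves $P^*$. Since the intervals between crossings do not overlap, their mean length is at most $1/\nu$. Hence $a_k\le2E^*[A_k]\le(k-1)/\nu$.

By (A2) and assumption 3, $E^*|\sigma|$ is finite. Integrating (B1) over $y$ with $f=|\sigma|$ shows that the chosen front almost surely does not escape to infinite time within a finite distance. Every front covers an interval of positions, so this holds for all fronts. A front can thus end only in an event.

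Now consider the strip between $x-\Delta$ and $x$. Each piece of a front in it has one downstream and one upstream end, so both kinds of end occur at the same rate. By homogeneity, the ends on the two borders occur at equal rates, which are finite for almost all $u$ and $x$. Creations and annihilations therefore balance, and by Result 1 each has rate $r/2$.

**Proof of Result 2.** Follow the group of $k$ consecutive fronts which starts with the chosen one. Call the group *intact* if, over the distance $L$, none of its fronts ends and no pair is created between them.

Assign each group which is not intact to the first event which breaks it. Just before that event, the group still consists of $k$ consecutive crossings. An annihilation removes two neighboring crossings, so it receives at most $k+1$ groups. A creation lies between two neighboring crossings, so it receives at most $k-1$. Consequently

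$$
P^*(\text{not intact})\le\frac L\nu\Big[(k+1)\frac r2+(k-1)\frac r2\Big]=\frac{kL}\Lambda .
\tag{B2}
$$

The case $k=1$ is (9).

For an intact group, the mean crossing time is $t^{(0)}+A_k$, and its derivative with respect to position is $\bar\sigma_k$. Extend $b$ periodically, so that its integral over the distance $L$ vanishes. Then

$$
\Theta_L-sL=\int_{x-L}^{x}(\bar\sigma_k-s-b)\,dx'
-\big[A_k(x)-\alpha_k\big]+\big[A_k(x-L)-\alpha_k\big].
$$

Applying (B1) to each term and minimizing over $b$ gives

$$
E^*\big[|\Theta_L-sL|;\ \text{intact}\big]\le LD_k+2a_k .
\tag{B3}
$$

Markov's inequality and (B2) now yield (10).

**Proof of Result 3.** By Result 1 and homogeneity, $r=0$ holds exactly when almost every level almost surely has no events anywhere. This proves that (i) and (ii) are equivalent. Clearly (iii) implies (ii).

Assume (ii), and fix a level with a positive, finite crossing rate and integrable slowness. This covers almost every level which has crossings. Since fronts are conserved, the crossing rate does not depend on $x$. Let $s(u,x)$ be the mean slowness at this level and position, and let $s(u)$ be its average across the cell.

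The proof of (B3) applies at this fixed level, with $s(u)$ in place of $s$ and $b=s(u,x)-s(u)$. Every group is intact. By the ergodic theorem in time, $\bar\sigma_k\to s(u,x)$ in mean, and dominated convergence in $x$ gives $D_k\to0$. Divide (B3) by $L$, and let first $L$ and then $k$ tend to infinity. This gives $\Theta_L/L\to s(u)$ in mean.

Following every front through one cell is now a bijection. By the counting principle and homogeneity, the displacements in successive cells form a stationary, integrable sequence. Birkhoff's theorem therefore makes the convergence almost sure.

It remains to compare levels. Suppose that $s(u)>s(u')$. Almost surely some crossing of level $u'$ is followed at the detector by a crossing of level $u$. Far enough upstream, the order of these two fronts would be reversed, so they would intersect. This is impossible, because $J$ takes different values on them. Hence $s(u)$ is constant, and it equals its weighted mean $s$.

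## Appendix C: Proof of Result 4

Let $h=w/M$ with $M$ odd, and take

$$
t_n(x)=t_*+nh+x/v+\delta_n(x).
$$

Divide the vehicles into platoons of $10M$, and choose $t_*$ uniformly in $[0,20w)$. Every second platoon has $\delta_n=0$.

In each of the other platoons, all vehicles share a delay $\delta(x)$ which runs through cycles. It rises linearly from $0$ to $h/2$ over $m$ cells, stays there for $H$ cells, and returns linearly to $0$ over $m$ cells. The integers $H\ge0$ are independent and identically distributed, with integer mean $\bar H$. Different platoons use independent, stationary versions of this renewal process. For large $m$ all speeds are positive, and all headways are at least $h/2$. The stream is stationary, ergodic in time and homogeneous.

In the detector cell, a delayed platoon is in each of the $2m$ ramp steps with probability $1/(2m+\bar H)$. Otherwise it has the constant delay $h/2$. The law of the complete record thus depends on the distribution of $H$ only through $\bar H$.

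To find the fronts, put $F(t)=\sum_{n\ge0}K(t-nh)$. Since $w=Mh$, the sum over all integers $n$ equals $1/h$, and the derivative telescopes:

$$
F'(t)=\frac1w\sum_{n=0}^{M-1}(B*B)\big(t+w/2-nh\big).
$$

This is a sum of $M$ triangles of half-width $w$ whose peaks lie less than $w$ apart. Between the outer peaks it is concave, and its slope is nonzero because $M$ is odd. So $F'$ first increases and then decreases strictly on its support.

Near the head of a delayed platoon, with a suitable origin of time,

$$
J=1/h-\big[F(t)-F(t-\delta)\big].
$$

By the shape of $F'$, this is a single trough. Its depth $e(\delta)$ increases strictly and continuously from $e(0)=0$. Near the tail of the platoon the bracket enters with the opposite sign, and elsewhere $J=1/h$.

Choose $W=(1/h-e(h/2),\,1/h)$. At each level, every cycle then produces exactly two fronts, whose range $\ell$ lies between $H\Delta$ and $(H+2m)\Delta$. Assumption 3 holds, and averaging over cycles and levels gives

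$$
\Lambda=\langle\ell\rangle,\qquad
P^*(\text{the front ends within }L)=\frac{\langle\min(\ell,L)\rangle}{\langle\ell\rangle}.
$$

Take $\bar H\ge4m/\varepsilon$. For the first stream, let $H\equiv\bar H$. The probability then equals $L/\Lambda$ for all $L\le\bar H\Delta$, and $\bar H\Delta\ge(1-\varepsilon)\Lambda$.

For the second stream, let $H=N\bar H$ with probability $1/N$, and $H=0$ otherwise. The probability is then at most $2m/\bar H+L/(N\bar H\Delta)$. At $L=\Lambda/\varepsilon$ this is below $\varepsilon$ for large $N$.

## Appendix D: Proof of Result 5

Take $\Delta=2$ m, $d=8$ m, $w=1$ min and $W=(14,16)$ vehicles per minute. Newell's rule is

$$
t_n(x)=t_{n-1}(x+d)+\tau_n .
$$

Let the speed of a reference vehicle alternate between 1.6 m/s on $P_1$ cells and 16 m/s on $P_0$ cells. Both numbers are large, their sum is odd, and the phase is uniformly random. The headway is then $\tau_n+5$ s inside a jam and $\tau_n+0.5$ s outside, with at most one intermediate value at each edge.

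Put $\tau_n=1\text{ s}+\lambda z_n$, with $0\le\lambda\le1.5$ s. Here $z_n$ is the moving average of $N$ independent fair coin tosses with values 0 and 1. The sequence $z_n$ is mixing, and the phase advances by four cells per vehicle, so that it visits all values. The time-stationary version of the stream is therefore ergodic and homogeneous.

**No turning points in the window.** Measure time in minutes. Let $q(t)$ be the step function equal to the inverse headway between successive passages. The difference $J-K*q$ is a sum of trapezoidal-rule errors. On an interval of length $h$, the mean of a function differs from the average of its end values by at most $h/8$ times the total variation of its derivative.

All headways are at most $1/8$, and the total variations of $K'$ and $K''$ are 4 and 8. Hence

$$
|J-K*q|\le\tfrac1{16},\qquad |\dot J-K'*q|\le\tfrac18 .
\tag{D1}
$$

First treat $\tau_n$ as constant within the support of the kernel. Then $q=q_1\in[8,10]$ inside a jam and $q=q_0\in[20,40]$ outside. Thus $J\in W$ is possible only near an edge. There $K*q=q_1+(q_0-q_1)G$, where $G$ or $1-G$ is a mixture of two copies of the distribution function of $K$, shifted against each other by at most $1/8$.

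By (D1), $J\in W$ implies $0.1\le G\le0.9$. At a distance $z\le1$ from an end of its support, $K$ equals $z^2/2$ and has tail mass $z^3/6$. Both copies are therefore evaluated at least $0.6^{1/3}-1/8>0.71$ from the ends, where $K>1/4$. This gives $|K'*q|>5/2$, and (D1) shows that $\dot J\ne0$.

The actual variation of $\tau_n$ within the kernel changes $q$, $K*q$ and $K'*q$ by $O(1/N)$, uniformly in the other parameters. For large $N$ the conclusion stands, so $r=0$, and assumption 3 holds. Each front stays within a bounded time of a jam edge, which moves upstream by $d$ in each time $\tau_n$. Hence $1/s=-d/\langle\tau_n\rangle$.

**The covariance.** For $\lambda=0$, every minute without an edge gives one of two points: 10 vehicles per minute at about 104 vehicles per km, or 40 vehicles per minute at about 42 vehicles per km. Let $f\le1/2$ be the fraction of time in jams. The minutes containing an edge have a share $O(f/P_1)$. The covariance is therefore $-cf(1-f)+O(f/P_1)$ with a constant $c>0$. Fix $P_1$ so large that this is negative for all such $f$.

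For $\lambda=1.5$ s, let $P_0\to\infty$. The covariance tends to that of a stream with constant speed, which is the variance of the one-minute flow divided by this speed. It is positive, since the counts 20 and 40 both have positive probability. Fix $P_0$ so large that the covariance is positive and that $f\le1/2$ at $\lambda=0$.

The passage times depend continuously on $\lambda$, and almost surely none falls on the border of a given minute. All counts and densities are bounded, so the covariance is continuous in $\lambda$. It therefore vanishes at some intermediate value.
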